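# The covering product of a convex body can be superexponentially small

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c_n$ be the infimum of $\mu_1\cdots\mu_n\operatorname{vol}(K)/\det\Lambda$ over convex bodies $K$ and lattices $\Lambda$ in $\mathbb R^n$, where the $\mu_i$ are the covering minima. González Merino and Schymura (Henze) proved $c_n\ge 1/n!$ and conjectured $c_n=(n+1)/2^n$. We prove
$$c^n\,n^{-0.2912\,n}\le c_n\le C^n\,n^{-n/4}.$$
So the conjecture is false. In high dimension it fails for every convex body, with most lattices. We also give two-sided bounds for the least density of a lattice arrangement that meets every affine subspace of codimension $i$. For $i\le n/\log n$ they determine the $n$-th root of this density up to a factor $O(\log^2 2i)$.

## 1. Introduction

Throughout, $n\ge3$ and logarithms are natural. The letters $c,C$ without indices denote positive absolute constants, which may change from line to line. The Euclidean unit ball is $B$. A *random lattice* is drawn from the invariant probability measure on $\mathrm{SL}_n(\mathbb R)/\mathrm{SL}_n(\mathbb Z)$.

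For a convex body $K\subset\mathbb R^n$ and a full-rank lattice $\Lambda$, the covering minimum $\mu_i(K,\Lambda)$ of Kannan and Lovász [KL] is the least $t$ such that $tK+\Lambda$ meets every affine subspace of dimension $n-i$. Put
$$P(K,\Lambda)=\frac{\operatorname{vol}K}{\det\Lambda}\prod_{i=1}^n\mu_i(K,\Lambda),\qquad c_n=\inf_{K,\Lambda}P(K,\Lambda),\qquad c_{i,n}=\inf_{K,\Lambda}\frac{\mu_i(K,\Lambda)^n\operatorname{vol}K}{\det\Lambda}.$$
Estimating $c_n$ and $c_{i,n}$ is the main problem of [GS]. The question on $c_n$ goes back to Betke, Henk and Wills [BHW].

### Previous results

**The covering product.** Schnell [Sc] proved $c_2=3/4$. González Merino and Schymura [GS] proved $c_n\ge1/n!$ and gave an exponentially small upper bound. They conjectured that
$$P(K,\Lambda)\ge (n+1)/2^n\quad\text{for all }K,\Lambda. \tag{1}$$
Recently Xue [X] proved the analogue of (1) for symmetric bodies and a larger sequence of minima. As he notes, this does not bound $P$. To my knowledge, $n^{-n+o(n)}$ has remained the best lower bound for $c_n$.

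**The individual minima.** One has
$$c_{i,n}\ge c_{1,n}\ge (c/n)^n \tag{2}$$
by [ABT]. Lian and Xue [LX] deduce Makai's conjectured value $c_{1,n}=(n+1)/(2^nn!)$ from the recently announced symmetric Mahler inequality. For symmetric $K$, [GS] proves
$$\frac{\mu_i(K,\Lambda)^n\operatorname{vol}K}{\det\Lambda}\ge\frac{i!}{n!}\operatorname{Flt}(n)^{-(n-i)}. \tag{3}$$
The flatness constant $\operatorname{Flt}(n)$ is $O(n\sqrt{\log n})$ by [LRR]. It is at least $n$, so the right side of (3) is at most $(e/n^2)^{n-i}$. Makai and Martini [MM] give lower bounds for balls. They transfer them to general bodies through circumscribed ellipsoids, which can cost a factor $n^{-n/2+o(n)}$.

### New results

Let $\beta=\dfrac{\pi^2}{24}-\dfrac{(\log2)^2}{4}=0.29112\ldots$

**Theorem 1.**

(a) For all $K$ and $\Lambda$, $\;P(K,\Lambda)\ge c^n n^{-\beta n}$.

(b) With probability at least $1-2^{2-n}$, a random lattice satisfies $P(B,\Lambda)\le 30^n n^{-(n-1)/4}$. In particular, (1) is false for every $n\ge60^4$.

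(c) For every convex body $K$, with probability at least $1-2^{2-n}$, a random lattice satisfies $P(K,\Lambda)\le (C\sqrt{\log n})^n n^{-n/4}$.

For the individual minima, define
$$\varphi(x)=\begin{cases}\dfrac{1-x}{2x}\log\dfrac1{1-x},&0<x\le\frac12,\\[2mm] \dfrac12\log\dfrac1x,&\frac12\le x\le1.\end{cases}$$
The function $\frac1{2u}\log\frac1{1-u}$ increases from $\frac12$ to $\log 2$ on $(0,\frac12]$. Hence
$$(1-x)/2\le\varphi(x)\le(1-x)\log2. \tag{4}$$

**Theorem 2.** For $1\le i\le n$ and $x=i/n$,
$$c\,x^{3/2}\,n^{-\varphi(x)}\le c_{i,n}^{1/n}\le C\,x^{1/2}\,n^{-(1-x)/2}.$$

The ratio of the two exponents of $n$ tends to $1$ as $x\to0$ and as $x\to1$. For example, $c_{n-k,n}=n^{-(1/2+o(1))k}$ when $k/n\to0$ and $k\log n/n\to\infty$.

**Theorem 3.** Put $\omega_j=\frac1n\sqrt{1+j/\log n}$.

(a) For $1\le i\le n/\log n$, $\quad c\,\omega_i\le c_{i,n}^{1/n}\le C\log^2(2i)\,\omega_i$.

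(b) For $1\le k\le n/\log n$, $\quad c_{n-k,n}\ge(c\,\omega_k)^k$.

(c) For all $1\le i\le n$, $\quad c_{i,n}\ge(c/n)^{n-i}$.

Part (c) improves (3) by a factor of at least $(cn)^{n-i}$, and it does not assume symmetry.

I do not close the gap between the exponents $1/4$ and $\beta$. It comes from the gap between the known bounds for Rankin's constant, as explained in Section 7.

## 2. Notation and tools

Volumes are taken in the affine hull. We write $\pi_F$ for orthogonal projection onto $F$, $h_K$ for the support function, $\|\cdot\|_K$ for the gauge, and $G$ for a standard Gaussian vector. The volume $\kappa_m$ of the $m$-dimensional unit ball satisfies
$$2\le\sqrt m\,\kappa_m^{1/m}\le\sqrt{2\pi e}.$$

Covering minima are unchanged by translating $K$, and by applying one invertible linear map to both $K$ and $\Lambda$. Call $(K,\Lambda)$ *normalized* if $\operatorname{vol}K=\det\Lambda=1$. Then $c_{i,n}^{1/n}$ is the infimum of $\mu_i$ over normalized pairs.

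A sublattice $M\subset L$ is *primitive* if $M=L\cap\operatorname{span}M$. If also $\det L=1$, then $L^*\cap M^\perp$ has the same determinant as $M$. Write $\pi_M$ for the projection onto $\operatorname{span}M$. For primitive $M\subset\Lambda^*$ we have $\pi_M\Lambda=M^*$. With $\mu$ denoting the covering radius, Kannan and Lovász [KL] showed that
$$\mu_i(K,\Lambda)=\sup\{\mu(\pi_MK,M^*):\ M\subset\Lambda^*\text{ primitive of rank }i\}. \tag{5}$$
Define
$$v(K,M)=\big(\operatorname{vol}(\pi_MK)\det M\big)^{1/\operatorname{rank}M}.$$
A lattice covering has density at least one, so
$$\mu_i(K,\Lambda)\ge1/v(K,M)\quad\text{for every primitive }M\subset\Lambda^*\text{ of rank }i. \tag{6}$$

We use Minkowski's two theorems, John's theorem, and Santaló's inequality $\operatorname{vol}D\cdot\operatorname{vol}D^\circ\le\kappa_m^2$ for symmetric bodies $D\subset\mathbb R^m$. We also use the following results.

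**(T1) Rogers–Shephard [RS].** One has $\operatorname{vol}(K-K)\le4^n\operatorname{vol}K$. For a $k$-dimensional subspace $E$ meeting the interior of $K$,
$$\operatorname{vol}(K\cap E)\operatorname{vol}(\pi_{E^\perp}K)\le\binom nk\operatorname{vol}K.$$

**(T2) Regular ellipsoids, Pisier [Pi, Ch. 7].** For every symmetric convex body $D\subset\mathbb R^n$ there is an ellipsoid $\mathcal E$ with the following property. For all $t\ge1$, $D$ is covered by at most $e^{Cn/t}$ translates of $t\mathcal E$, and $\mathcal E$ is covered by at most $e^{Cn/t}$ translates of $tD$.

**(T3) Thunder's mean value formula [Th]; see also [Ki].** For $1\le j<n$, the expected number of primitive rank-$j$ sublattices of determinant at most $H$ in a random lattice is $a_{n,j}H^n$, where
$$a_{n,j}=\frac1n\binom nj\,\frac{\prod_{l=2}^j\zeta(l)}{\prod_{l=1}^j\zeta(n-j+l)}\,\prod_{l=1}^j\frac{\kappa_{n-j+l}}{\kappa_l}.$$

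**(T4) Letwin–Reis–Rothvoss [LRR, Thm. 1.2], rescaled.** Let $M\subset\mathbb R^m$ be a full-rank lattice whose nonzero sublattices $M'$ all satisfy $\det M'\ge\delta^{\operatorname{rank}M'}$. Then every convex body $Q\subset\mathbb R^m$ with $0$ in its interior satisfies
$$\mu(Q,M^*)\le\sqrt{2e/\pi}\;\delta^{-1}\,\mathbb E\|G\|_Q.$$

**(T5) Subspace flatness [LRR, Cor. 1.3].** Applied to each projection in (5), this theorem gives
$$\mu_i(K,\Lambda)\le C\log^{3/2}(2i)\,\sup\{1/v(K,M):\ M\subset\Lambda^*\text{ primitive},\ 1\le\operatorname{rank}M\le i\}.$$
Reis and Rothvoss [RR] proved it earlier with exponent $3$ in place of $3/2$.

**(T6) Reverse Urysohn inequality [Bi, PP].** Every convex body $K\subset\mathbb R^n$ has an image $K'$ under $\mathrm{SL}_n(\mathbb R)$ with
$$\mathbb E\,h_{K'}(G)\le Cn\sqrt{\log n}\,(\operatorname{vol}K)^{1/n}.$$

We need one consequence of (T6). Let $\operatorname{vol}K=1$. The function $y\mapsto\operatorname{vol}(K\cap(2y-K))$ is supported on $K$ and has integral $2^{-n}$. So after a translation, $D=K\cap(-K)$ has volume at least $2^{-n}$. By Santaló's inequality, $(\operatorname{vol}D^\circ)^{1/n}\le C/n$. Now apply (T6) to $D^\circ$. After a volume-preserving affine map, $K$ therefore contains a symmetric body $D$ with
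$$\operatorname{vol}D\ge2^{-n},\qquad \mathbb E\|G\|_D\le C\sqrt{\log n}. \tag{7}$$

The sources [LRR], [Bi] and [PP] are recent preprints. Theorem 1(a) and the lower bound in Theorem 2 do not use them. The falsity of (1) does not depend on them either; see Remark 5.

## 3. Upper bounds from random lattices

The key point is that the dual of a random lattice has no dense sublattice of any rank. This controls all the projections in (5) at once. Put
$$\delta_j=\tfrac19\,n^{(n-j)/(2n)},\qquad \Psi_j(K)=\Big(\int\operatorname{vol}(\pi_FK)^{-n}\,d\sigma(F)\Big)^{-1/(nj)},$$
where $\sigma$ is the uniform probability measure on $j$-dimensional subspaces. For $K=B$, the next lemma is essentially the estimate of Shapira and Weiss [SW].

**Lemma 4.** Fix a convex body $K$. With probability at least $1-2^{2-n}$, a random lattice $\Lambda$ satisfies
$$v(K,M)\ge\delta_j\Psi_j(K)$$
for all $1\le j\le n$ and all primitive $M\subset\Lambda^*$ of rank $j$.

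*Proof.* The case $j=n$ always holds, so let $j<n$.

For $1\le m\le n$ we have
$$n^{-m/2}\le\kappa_m\le(2\pi e)^{n/2}n^{-m/2}.$$
The upper bound holds because the ball of radius $\sqrt n$ in $\mathbb R^m$ has Gaussian measure at most $1$ and at least $\kappa_mn^{m/2}(2\pi)^{-m/2}e^{-n/2}$. Also $\prod_{l\ge2}\zeta(l)\le\exp\sum_{l\ge2}(\zeta(l)-1)=e$. Hence
$$a_{n,j}\le\frac3n\binom nj(2\pi e)^{nj/2}\,n^{-j(n-j)/2}.$$

The lattice $\Lambda^*$ is again a random lattice. Let $\mathcal A$ be a Borel set of $j$-dimensional subspaces. By (T3) and rotation invariance, the expected number of primitive $M\subset\Lambda^*$ with span in $\mathcal A$ and $\det M\le H$ is $a_{n,j}H^n\sigma(\mathcal A)$. So the expected number of primitive $M$ of rank $j$ with $v(K,M)\le t$ is
$$a_{n,j}\int\Big(\frac{t^j}{\operatorname{vol}\pi_FK}\Big)^nd\sigma(F)=a_{n,j}\Big(\frac t{\Psi_j(K)}\Big)^{nj}.$$
Take $t=\delta_j\Psi_j(K)$. Since $\sqrt{2\pi e}/9<1/2$, the total failure probability is at most
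$$\frac3n\sum_{j\ge1}\binom nj2^{-nj}\le\frac3n\big(e^{n2^{-n}}-1\big)\le4\cdot2^{-n}.\qquad\square$$

**Proof of Theorem 1(b), Theorem 1(c), and the upper bound in Theorem 2.** Suppose that $\Lambda$ satisfies the conclusion of Lemma 4 for $K=B$. Then every rank-$j$ sublattice of $\Lambda^*$ has determinant at least $\delta_j^j$. The sequence $\delta_j$ decreases, so every rank-$i$ sublattice $M\subset\Lambda^*$ satisfies the hypothesis of (T4) with $\delta=\delta_i$. By (5), for every symmetric body $D$,
$$\mu_i(D,\Lambda)\le\sqrt{2e/\pi}\;\delta_i^{-1}\sup_{\dim F=i}\mathbb E\|\pi_FG\|_{\pi_FD}. \tag{8}$$
For $D=B$ the expectation is at most $\sqrt i$. Thus
$$\mu_i(B,\Lambda)\le9\sqrt{2e/\pi}\,\sqrt i\;n^{-(n-i)/(2n)}\qquad(1\le i\le n). \tag{9}$$
Multiplying by $\kappa_n^{1/n}\le\sqrt{2\pi e/n}$ gives the upper bound in Theorem 2.

Next, $\sum_i(n-i)/(2n)=(n-1)/4$. Also $\kappa_n\sqrt{n!}\le(2\pi)^{n/2}$, because $n!\le2^n\Gamma(n/2+1)^2$. The product of the inequalities (9) therefore gives
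$$P(B,\Lambda)\le(18\sqrt e)^n\,n^{-(n-1)/4}\le30^n\,n^{-(n-1)/4}.$$
For $n\ge60^4$ this is at most $2^{-n}n^{1/4}<(n+1)/2^n$. This proves (b).

For (c), scale $K$ to volume one. The law of $\Lambda$ is $\mathrm{SL}_n(\mathbb R)$-invariant, so we may assume that $K\supset D$ with $D$ as in (7). Since $\|\pi_Fy\|_{\pi_FD}\le\|y\|_D$, inequality (8) gives
$$\mu_i(K,\Lambda)\le\mu_i(D,\Lambda)\le C\sqrt{\log n}/\delta_i.$$
Multiplying over $i$ proves (c). $\square$

**Remark 5.** One can disprove (1) without (T4). Lemma 4 gives $v(B,M)\ge2\delta_i/\sqrt i$ whenever $1\le\operatorname{rank}M\le i$. The version of (T5) in [RR] then gives (9) with an extra factor $C\log^3(2i)$. Hence $P(B,\Lambda)\le(C\log^3n)^nn^{-n/4}$, which contradicts (1) for large $n$.

## 4. Lower bounds through Rankin's constant

Let $R_{n,i}$ be the least number such that every lattice of determinant one in $\mathbb R^n$ has a primitive rank-$i$ sublattice $M$ with $(\det M)^{1/i}\le R_{n,i}$. Rankin's constant is $\gamma_{n,i}=R_{n,i}^{2i}$.

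**Proposition 6.** Every normalized pair satisfies $\mu_i(K,\Lambda)\ge c\,(i/n)^{3/2}/R_{n,i}$ for all $i$.

*Proof.* Let $\mathcal E$ be the ellipsoid given by (T2) for $K-K$. By (T1), and (T2) with $t=1$, we have $\operatorname{vol}\mathcal E\le C^n$. After applying an element of $\mathrm{SL}_n(\mathbb R)$ to $K$ and $\Lambda$, we may assume that $\mathcal E$ is a ball of radius $\rho\le C\sqrt n$.

Now take $t=n/i$ in (T2). A translate of $K$ lies in $K-K$, so $K$ is covered by at most $e^{Ci}$ balls of radius $\rho n/i$. For every $i$-dimensional subspace $F$ it follows that
$$\operatorname{vol}(\pi_FK)^{1/i}\le e^C\,\frac{\rho n}i\,\kappa_i^{1/i}\le C(n/i)^{3/2}.$$
Apply (6) to a primitive rank-$i$ sublattice $M\subset\Lambda^*$ with $(\det M)^{1/i}\le R_{n,i}$. $\square$

The next lemma is the standard Korkine–Zolotarev estimate (compare [GHKN]). We include its proof.

**Lemma 7.** $R_{n,i}\le2\,n^{\varphi(i/n)}$.

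*Proof.* The case $i=n$ is trivial. Let $\det L=1$. Build primitive sublattices $0=M_0\subset M_1\subset\cdots$ of $L$ as follows. Project $L$ orthogonally to $M_{j-1}$, take a shortest nonzero vector of the projection, and adjoin a lift of it to $M_{j-1}$.

Put $d_j=\log\det M_j$, with $d_0=0$. The projected lattice has rank $n-j+1$ and determinant $e^{-d_{j-1}}$. By Minkowski's theorem, its shortest vector has length at most $\sqrt n\,e^{-d_{j-1}/(n-j+1)}$. Thus, for $j<n$,
$$\frac{d_j}{n-j}\le\frac{d_{j-1}}{n-j+1}+\frac{\log n}{2(n-j)}.$$
Summing gives
$$d_j\le\frac{(n-j)\log n}2\sum_{l=n-j}^{n-1}\frac1l\le\frac{\log n}2\Big((n-j)\log\frac n{n-j}+\frac jn\Big).$$

If $i\le n/2$, take $M=M_i$. If $i>n/2$, run the construction in $L^*$ and take $M=L\cap M_{n-i}^\perp$. In both cases
$$\frac1i\log\det M\le\varphi(i/n)\log n+\frac{\log n}{2n}.\qquad\square$$

**Proof of Theorem 1(a) and the lower bound in Theorem 2.** By Proposition 6 and Lemma 7, every normalized pair satisfies
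$$\mu_i(K,\Lambda)\ge c\,(i/n)^{3/2}\,n^{-\varphi(i/n)}. \tag{10}$$
This is the lower bound in Theorem 2.

The function $\varphi$ is continuous and decreasing. On $(0,\frac12]$ this follows from $2\varphi(x)=1-\sum_{m\ge1}x^m/(m(m+1))$. Hence $\sum_{i=1}^n\varphi(i/n)\le n\int_0^1\varphi$. Substituting $x\mapsto1-x$ on $[\frac12,1]$, we find
$$\int_0^1\varphi=\frac12\int_0^{1/2}\Big(\frac{1-x}x+1\Big)\log\frac1{1-x}\,dx=\frac12\operatorname{Li}_2\!\big(\tfrac12\big)=\beta.$$
Finally $\prod_i(i/n)=n!/n^n\ge e^{-n}$. Multiplying (10) over $i$ gives $P(K,\Lambda)\ge c^nn^{-\beta n}$. $\square$

## 5. A Minkowski theorem for lattice sections

Proposition 6 loses too much when $i$ or $n-i$ is small. The following result handles both ranges.

**Proposition 8.** Let $D\subset\mathbb R^n$ be a symmetric convex body, let $\ell=\mathbb E\|G\|_D$, and let $L$ be a lattice of determinant one. For each $1\le k\le n$ there is a primitive rank-$k$ sublattice $M\subset L$ with
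$$\frac{\operatorname{vol}(D\cap\operatorname{span}M)}{\det M}\ge\frac{\kappa_k}{(4\ell)^k}.$$

The proof uses the method of conditional expectations. We start from $k$ Gaussian vectors and fix them one at a time. Minkowski's theorem lets us keep the span of the fixed vectors a lattice subspace.

*Proof.* Write $\|\cdot\|=\|\cdot\|_D$, and $|\cdot|$ for Euclidean length. Let $g=(g_1,\dots,g_k)\in\mathbb R^k$ and $G_1,\dots,G_k\in\mathbb R^n$ be independent standard Gaussian vectors. We construct $w_1,\dots,w_k\in\mathbb R^n$ with two properties:

- For $F_j=\operatorname{span}(w_1,\dots,w_j)$, the lattice $M_j=L\cap F_j$ has rank $j$.
- The numbers $\Phi_j=\mathbb E\big\|\sum_{l\le j}g_lw_l+\sum_{l>j}g_lG_l\big\|$ do not increase with $j$.

We start with $F_0=0$ and $\det M_0=1$. Conditioning on $g$ shows that $\Phi_0=\ell\,\mathbb E|g|$.

*Step 1: a large convex set of admissible vectors.* Given $w_1,\dots,w_{j-1}$, set
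$$f(w)=\mathbb E\Big\|\sum_{l<j}g_lw_l+g_jw+\sum_{l>j}g_lG_l\Big\|.$$
This function is convex and even, and it tends to infinity with $|w|$. So its minimum is $f(0)$, and $a=\mathbb Ef(G)-f(0)$ is positive. Note that $\mathbb Ef(G)=\Phi_{j-1}$.

The set $Q=\{w:f(w)\le f(0)+2a\}$ is a symmetric convex body. By Markov's inequality, its Gaussian measure is at least $\frac12$. For $w\in\frac12Q$, convexity gives
$$f(w)\le\tfrac12f(0)+\tfrac12f(2w)\le f(0)+a=\Phi_{j-1}. \tag{11}$$

*Step 2: choosing $w_j$.* Let $\Pi$ be the projection onto $F_{j-1}^\perp$, a space of dimension $m=n-j+1$. The body $\Pi Q$ has Gaussian measure at least $\frac12$ in this space. Hence
$$\operatorname{vol}(\Pi Q)\ge\tfrac12(2\pi)^{m/2}\ge1.$$
Moreover, $\Pi Q$ contains the ball of radius $\frac12$. Otherwise it would lie in a symmetric slab of width less than $1$, whose Gaussian measure is less than $1/\sqrt{2\pi}<\frac12$.

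Let $b_j$ be a nonzero vector of the lattice $\Pi L$ of least $\Pi Q$-norm, and write $\|b_j\|_{\Pi Q}=2t_j$. Since $\det\Pi L=1/\det M_{j-1}$, Minkowski's theorem and the inclusion of the ball give, respectively,
$$t_j\le(\det M_{j-1})^{-1/m},\qquad t_j\le|b_j|. \tag{12}$$
Choose $w_j\in\frac12Q$ with $\Pi w_j=b_j/(4t_j)$. By (11), $\Phi_j=f(w_j)\le\Phi_{j-1}$. Also $F_j=F_{j-1}+\mathbb Rb_j$, and $b_j$ is primitive in $\Pi L$. So $M_j$ has rank $j$ and $\det M_j=|b_j|\det M_{j-1}$.

*Step 3: the determinant.* Put $p_j=t_1\cdots t_j$ and $p_0=1$. The second inequality in (12) gives $p_j\le\det M_j$ for all $j$. The first then gives
$$p_j\le p_{j-1}^{\,1-1/(n-j+1)}.$$
By induction, $p_k\le1$. Put $M=M_k$, and let $W:\mathbb R^k\to F_k$ send the $j$-th unit vector to $w_j$. The Gram–Schmidt vectors of $w_1,\dots,w_k$ are $b_j/(4t_j)$. Hence
$$|\det W|=\frac{\det M}{4^kp_k}\ge4^{-k}\det M.$$

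*Step 4: the volume.* Let $\theta$ be uniform on $S^{k-1}$. We have $\Phi_k=\mathbb E|g|\cdot\mathbb E\|W\theta\|$ and $\Phi_k\le\Phi_0$, so $\mathbb E\|W\theta\|\le\ell$. Polar coordinates and Jensen's inequality give
$$\operatorname{vol}(D\cap F_k)=|\det W|\,\kappa_k\,\mathbb E\|W\theta\|^{-k}\ge\kappa_k(4\ell)^{-k}\det M.\qquad\square$$

**Proof of the lower bound in Theorem 3(a).** Let $(K,\Lambda)$ be normalized and put $D=(K-K)^\circ$. By (T6) we may assume that
$$\ell=\mathbb E\|G\|_D=2\,\mathbb Eh_K(G)\le Cn\sqrt{\log n}.$$
Apply Proposition 8 to $D$ and $\Lambda^*$ with $k=i$, and let $F$ be the span of the resulting sublattice $M$. The polar of $D\cap F$ in $F$ is $\pi_F(K-K)$, which contains a translate of $\pi_FK$. By Santaló's inequality,
$$v(K,M)^i\le\frac{\kappa_i^2\det M}{\operatorname{vol}(D\cap F)}\le\kappa_i(4\ell)^i.$$
Thus (6) gives $\mu_i\ge c\sqrt i/(n\sqrt{\log n})$. Together with (2), this gives $\mu_i\ge c\,\omega_i$. $\square$

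**Proof of Theorem 3(b) and (c).** Let $(K,\Lambda)$ be normalized, with $D\subset K$ as in (7). Let $1\le k<n$ and $i=n-k$. For a primitive rank-$k$ sublattice $N\subset\Lambda$ with span $E$, apply (6) to $M=\Lambda^*\cap E^\perp$. Since $\det M=\det N$, (T1) gives
$$\mu_i^{-i}\le\binom nk\frac{\det N}{\operatorname{vol}(D\cap E)}. \tag{13}$$
We choose $N$ in two ways.

First, take $N$ from Proposition 8. The right side of (13) is then at most
$$(en/k)^k\big(C\sqrt{k\log n}\big)^k\le\big(Cn\sqrt{(\log n)/k}\big)^k.$$

Second, let $u_1,\dots,u_n\in\Lambda$ be independent vectors attaining the successive minima $\lambda_1\le\dots\le\lambda_n$ of $D$. Minkowski's second theorem gives $\lambda_1\cdots\lambda_n\le4^n$, so $\lambda_1\cdots\lambda_k\le4^k$. Take $E=\operatorname{span}(u_1,\dots,u_k)$ and $N=\Lambda\cap E$. Then $D\cap E$ contains $\operatorname{conv}\{\pm u_j/\lambda_j:j\le k\}$, whose volume is at least $\det N/(2^kk!)$. The right side of (13) is now at most $(2n)^k$.

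Taking the better choice gives $\mu_i^{-i}\le A^k$ with $A=C/\omega_k\ge1$. Therefore
$$c_{n-k,n}\ge A^{-kn/(n-k)}. \tag{14}$$
If $k\le n/\log n$, then $A^{k/(n-k)}\le(Cn)^{1/(\log n-1)}$, which is bounded by an absolute constant. This proves (b).

For (c), the case $k=0$ is the bound $c_{n,n}\ge1$, and $1\le k\le n/\log n$ follows from (b). If $n/\log n<k\le n/3$, then $A\le C\sqrt n\log n$. Hence $A^{n/(n-k)}\le A^{3/2}\le Cn$, and (14) gives the claim.

If $k>n/3$, it suffices to show $c_{i,n}^{1/n}\ge c\,n^{-(1-x)}$ with $x=i/n$. For $x\le1/\log n$ this follows from (2). For $1/\log n<x<2/3$, inequalities (10) and (4) give
$$c_{i,n}^{1/n}\ge c\,(\log n)^{-3/2}\,n^{(1-\log2)/3}\,n^{-(1-x)},$$
which is enough. $\square$

## 6. The crosspolytope

It remains to prove the upper bound in Theorem 3(a). The ball gives $C\sqrt i/n$. To gain the factor $\sqrt{\log n}$ we use the crosspolytope $B_1^n$. Put
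$$\tau_j=\sqrt{1+j\log(2j)/\log n}.$$

**Lemma 9.** If $2\le2j\le n^{1/4}$, then $\Psi_j(B_1^n)\ge c/(\tau_j\sqrt n)$.

*Proof.* Put
$$p=\Big\lfloor\frac{\log n}{4\log 2j}\Big\rfloor\ge1,\qquad d=\binom{j+p-1}p,\qquad\tau=d^{1/(2p)},\qquad r=\lfloor\sqrt n\rfloor.$$
Then $d\le j^p\le n^{1/4}$, so $r\ge\max(d^2,j)$. Also $\tau\le\sqrt{e(1+j/p)}\le C\tau_j$.

*Claim.* For any nonzero $a_1,\dots,a_n\in\mathbb R^j$ there is a set $S$ of $r$ indices such that every $a_l$ lies in $\tau Q_S$, where $Q_S=\operatorname{conv}\{\pm a_s:s\in S\}$.

The proof is Barvinok's tensor power argument [Ba]. Apply John's theorem to $\operatorname{conv}\{\pm a_l^{\otimes p}\}$ in its span, which has dimension at most $d$. The contact points with the minimal circumscribed ellipsoid are among the $\pm a_l^{\otimes p}$. So there is a set $S$ of at most $d(d+1)/2\le r$ indices with
$$a_l^{\otimes p}\in\sqrt d\,\operatorname{conv}\{\pm a_s^{\otimes p}:s\in S\}\quad\text{for all }l.$$
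Pairing with $y^{\otimes p}$ gives $|\langle a_l,y\rangle|\le\tau\max_{s\in S}|\langle a_s,y\rangle|$ for all $y$. Enlarging $S$ to size $r$ proves the claim.

Now let $a_1,\dots,a_n$ be the columns of a standard Gaussian $j\times n$ matrix $Z$. Its row space $F$ is uniformly distributed and independent of $\Delta=\det(ZZ^{\mathsf T})^{1/2}$. With $X=\operatorname{vol}(\pi_FB_1^n)$, we have
$$\Delta X=\operatorname{vol}\operatorname{conv}\{\pm a_1,\dots,\pm a_n\}.$$
Put $q=n-r$. By the claim,
$$\mathbb E(\Delta X)^{-q}\le\sum_{|S|=r}\mathbb E\Big[(\operatorname{vol}Q_S)^{-q}\,\mathbf 1\{a_l\in\tau Q_S\text{ for all }l\notin S\}\Big]\le2^n\tau^{jq}.$$
For the last step, condition on the columns in $S$. The Gaussian density is at most $1$, so each of the other $q$ columns independently lies in $\tau Q_S$ with probability at most $\tau^j\operatorname{vol}Q_S$.

Since $\mathbb E\Delta^2\le n^j$, Jensen's inequality gives $\mathbb E\Delta^{-q}\ge n^{-jq/2}$. By independence,
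$$\mathbb EX^{-q}\le2^n(\tau\sqrt n)^{jq}.$$
Finally $B_1^n\supset n^{-1/2}B$, so $X\ge\kappa_jn^{-j/2}\ge n^{-j}$. Therefore
$$\mathbb EX^{-n}\le n^{jr}\,2^n(\tau\sqrt n)^{jq}\le(C\tau\sqrt n)^{jn}.\qquad\square$$

**Proof of the upper bound in Theorem 3(a).** Let $i\le n/\log n$, so that $\delta_j\ge c\sqrt n$ for all $j\le i$.

If $2i>n^{1/4}$, Theorem 2 gives
$$c_{i,n}^{1/n}\le C\sqrt i/n\le C\sqrt{\log(2i)}\;\omega_i.$$

If $2i\le n^{1/4}$, let $K=\frac12(n!)^{1/n}B_1^n$, which has volume one. By Lemma 9, $\Psi_j(K)\ge c\sqrt n/\tau_i$ for all $j\le i$. By Lemma 4, some lattice $\Lambda$ of determinant one satisfies $v(K,M)\ge cn/\tau_i$ for all nonzero primitive $M\subset\Lambda^*$ of rank at most $i$. Then (T5) gives
$$\mu_i(K,\Lambda)\le C\log^{3/2}(2i)\,\tau_i/n\le C\log^2(2i)\,\omega_i.\qquad\square$$

## 7. The remaining gap

Lemmas 4 and 7 give the known bounds
$$\tfrac19\,n^{(1-i/n)/2}\le R_{n,i}\le2\,n^{\varphi(i/n)}.$$
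To my knowledge, the correct exponent is open when $i$ is proportional to $n$. If random lattices are extremal up to a constant, meaning $R_{n,i}\le Cn^{(1-i/n)/2}$ for all $i$, then Proposition 6 gives $c_n\ge c^nn^{-n/4}$. Theorem 1(b) would then be sharp up to a factor $C^n$. Conversely, examples with covering product at most $n^{-(1/4+\varepsilon)n}$ in arbitrarily large dimensions would improve the exponent in the lower bound for Rankin's constant.

The threshold $60^4$ has not been optimized, and I do not know the smallest dimension in which (1) fails.
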